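\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}

\begin{document}

\title{Generic regularity in optimal design problems \\ with fractional diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study singular points of the free boundary in optimal insulation problems ruled by $(-\Delta)^\alpha$, for every $\alpha\in(0,1)$. We prove that in dimensions $n\le4$, for almost every price of the insulating material, the optimal configuration is unique and its free boundary has no singular points. In higher dimensions the generic singular set has codimension strictly larger than four. For a star-shaped body at constant temperature, the volume constrained problem has a unique solution and no singular points, for every volume and in every dimension. These results follow from a superlinear separation estimate for ordered minimizers at singular points.
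\end{abstract}

\section{Introduction}

The purpose of this paper is to show that singularities of nonlocal optimal designs are exceptional. The model is the insulation of a heated body by a limited amount of material, when heat is transported by long jumps. The unknown is the outer surface of the insulating layer. Once an optimal surface is known to exist, the basic question is whether it can have edges or conical points.

Throughout, $n\ge2$ and $\alpha\in(0,1)$. Up to a positive factor, $(-\Delta)^\alpha$ is the operator
$$
Lu(x):=\mathrm{PV}\int_{\R^n}\big(u(x)-u(z)\big)\,k(x-z)\,dz,\qquad k(z):=|z|^{-n-2\alpha},
$$
and the associated energy is
$$
J_\alpha(u):=\int_{\R^n}\int_{\R^n}|u(x)-u(z)|^2\,k(x-z)\,dx\,dz.
$$
Let $D\subset\R^n$ be a bounded smooth domain. Let $\varphi\ge0$, $\varphi\not\equiv0$, be the restriction to $D$ of a compactly supported function in $H^\alpha(\R^n)$, and set
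$$
K:=\{u\in H^\alpha(\R^n)\;|\;u=\varphi\text{ in }D\},\qquad \mathcal V(u):=\Ln(\{u>0\}\setminus D).
$$
Given $\omega>0$, the optimal design problem of Teixeira and Teymurazyan \cite{TT15} is
\begin{equation}\label{P}
\text{minimize }J_\alpha(u)\text{ among }u\in K\text{ with }\mathcal V(u)=\omega.
\end{equation}
Its local version goes back to \cite{AAC86}. If the material is bought at a price $\Lambda>0$ per unit volume, one is led to the penalized problem
\begin{equation}\label{PL}
\text{minimize }E_\Lambda(u):=J_\alpha(u)+\Lambda\mathcal V(u)\text{ among }u\in K,
\end{equation}
which is the fractional, or thin, one-phase problem of Caffarelli, Roquejoffre and Sire \cite{CRS10}. Each solution of \eqref{PL} solves \eqref{P} for its own volume.

In \cite{TT15} the free boundary is shown to be regular outside an $\mathcal H^{n-1}$-null set. For minimizers of the one-phase functional, the results of \cite{DR12,DSS14,DS15,EKPSS21} show that the singular set has dimension at most $n-n^*$. Here $n^*=n^*(\alpha)$ is the first dimension in which a singular minimizing cone exists, and $n^*\ge3$. For the Laplacian the critical dimension is seven \cite{DJ09,OAI26}. To our knowledge the value of $n^*(\alpha)$ is not known; see \cite{FR24} for axially symmetric cones. The bound $n^*\ge3$ leaves room for singular points in $\R^3$ and for singular curves in $\R^4$.

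We prove the following, for every $\alpha\in(0,1)$ and some $\gamma=\gamma(n,\alpha)>0$.
\begin{itemize}
\item In $\R^3$, for all but countably many $\Lambda$, problem \eqref{PL} has a unique solution and its free boundary has no singular points. In $\R^4$, and more generally for $n\le n^*+1$, the same holds for all $\Lambda$ outside a set of Hausdorff dimension less than one. For larger $n$, the singular set has dimension at most $n-n^*-1-\gamma$ for almost every $\Lambda$ (Theorem \ref{tmain}).
\item If $D$ is star-shaped and $\varphi\equiv1$, then for every $\omega$ and every $n$ problem \eqref{P} has a unique solution, and its free boundary has no singular points (Theorem \ref{tstar}).
\end{itemize}
The first statement holds for arbitrary increasing families of data (Theorem \ref{tfamily}). We do not determine $n^*$. Also, for a general body the solutions of \eqref{PL} may skip some volumes, and we make no claim about \eqref{P} for those.

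Removing singularities by a monotone perturbation is an idea of Hardt and Simon \cite{HS85}. We follow the scheme of Figalli, Ros-Oton and Serra \cite{FRS20} and of Chodosh, Mantoulidis and Schulze \cite{CMS24}: one bounds the dimension of the union of all singular sets in an ordered family, and one shows that the members of the family leave a singular point at a superlinear rate. Fern\'andez-Real and Yu \cite{FY23} proved generic regularity for the local Alt--Caffarelli and Alt--Phillips functionals; see also the strong maximum principle in \cite{ESV24}. For $\alpha=1/2$, star-shaped solutions of the exterior problem were studied in \cite{JKS22}.

The main difficulty is the superlinear rate. For minimal hypersurfaces it comes from the decay of positive Jacobi fields, and so from Simons' inequality. We know of no substitute for that inequality here, since the linearized operator is a nonlocal operator on the free boundary whose kernel is not explicit \cite{FR24}. We therefore do not linearize. Instead we slide a supremum of the lower solution over balls of variable radius, a device due to Caffarelli \cite{C87}, with a radius that grows like $|x|^{-\gamma}$ towards the singular point. The variable radius costs an error of relative size $\gamma$. On the other hand, near a singular point the gradient cannot keep a fixed direction at any scale, and the nonlocal operator turns this into a gain of fixed relative size at every possible contact point. For small $\gamma$ the gain wins. The use of the kernel to carry such a gain to a contact point is familiar from nonlocal Harnack inequalities \cite{RS19,CC19}.

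We use the extension of \cite{CS07} only to quote known results. Let $\beta=1-2\alpha$ and
$$
\|u\|_*:=\int_{\R^n}\frac{|u(z)|}{(1+|z|)^{n+2\alpha}}\,dz .
$$
If $\|u\|_*<\infty$, its extension is
$$
U(x,y):=q_{n,\alpha}\int_{\R^n}\frac{|y|^{2\alpha}\,u(z)}{(|x-z|^2+y^2)^{(n+2\alpha)/2}}\,dz,
$$
where the kernel is normalized to have integral one. There is $\kappa_0=\kappa_0(n,\alpha)$ such that $J_\alpha(u)=\kappa_0\int|y|^\beta|\nabla U|^2$ for $u\in H^\alpha(\R^n)$, and $U$ has the least weighted energy among functions with trace $u$. We write $B_r(x)$ for balls in $\R^n$ and $\mathbb B_r(x)$ for the ball in $\R^{n+1}$ centered at $(x,0)$, and we set
$$
I(U,\mathbb B_r(x)):=\kappa_0\int_{\mathbb B_r(x)}|y|^\beta|\nabla U|^2+\Ln\big(\{U(\cdot,0)>0\}\cap B_r(x)\big).
$$

The paper is organized as follows. Section \ref{sP} contains the known regularity theory and a comparison lemma. In section \ref{sF} we prove a strong maximum principle that holds at singular points, and we quantify the failure of monotonicity there. Section \ref{sS} is devoted to the separation estimate. In section \ref{sG} we estimate the singular set of an ordered family, and in section \ref{sR} we return to problems \eqref{P} and \eqref{PL}.

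\section{Preliminaries}\label{sP}

Unless stated otherwise, $c$ and $C$ denote positive constants depending only on $n$ and $\alpha$.

\begin{definition}
Let $O\subset\R^n$ be open. A function $u\ge0$ on $\R^n$ with $\|u\|_*<\infty$ is a \emph{minimizer in $O$} if, whenever $\overline{B_r(x)}\subset O$, its extension minimizes $I(\cdot,\mathbb B_r(x))$ among functions with the same boundary values. Its free boundary is $\Gamma(u):=O\cap\partial\{u>0\}$. A \emph{cone} is a nonzero $\alpha$-homogeneous minimizer in $\R^n$.
\end{definition}

The class of minimizers is invariant under the rescalings $u_{x,r}(z):=r^{-\alpha}u(x+rz)$. Limits of $u_{x,r}$ along sequences $r\to0$ are called blow-ups. The next theorem collects results from \cite{CRS10,A12,DSS14,EKPSS21}. They can all be found in \cite{EKPSS21}, where it is also shown that the constants do not depend on $u$.

\begin{theorem}[Known regularity theory]\label{tknown}
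Let $u$ be a minimizer in $O$.
\begin{enumerate}
\item The function $u$ is continuous in $O$, and $Lu=0$ in $O\cap\{u>0\}$. If $x_0\in\Gamma(u)$ and $B_{2R}(x_0)\subset O$, then $[U]_{C^{0,\alpha}(\mathbb B_R(x_0))}\le C$ and $\sup_{B_r(x_0)}u\ge cr^\alpha$ for $r\le R$. Moreover $u\ge c\,\dist(\cdot,\Gamma(u))^\alpha$ in $B_{R/2}(x_0)\cap\{u>0\}$.
\item For $x\in\Gamma(u)$, the quantity
$$
W(u,x,r):=r^{-n}I(U,\mathbb B_r(x))-\alpha\kappa_0\,r^{-n-1}\int_{\partial\mathbb B_r(x)}|y|^\beta U^2
$$
is nondecreasing in $r$. It is constant only if $U$ is $\alpha$-homogeneous about $(x,0)$.
\item Let $u_j$ be minimizers in $B_{R_j}$, with $R_j\to\infty$ and $0\in\Gamma(u_j)$. A subsequence converges locally uniformly to a minimizer $u_\infty$ in $\R^n$ with $0\in\Gamma(u_\infty)$, and $W(u_j,0,r)\to W(u_\infty,0,r)$ for every $r$.
\item There is $A=A(n,\alpha)>0$ such that, for $\lambda>0$ and $|\nu|=1$, the function $\lambda(x\cdot\nu)_+^\alpha$ is a cone only if $\lambda=A$.
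\item Call a point of $\Gamma(u)$ \emph{regular} if some blow-up there equals $A(x\cdot\nu)_+^\alpha$, and let $\Sing(u)$ be the set of the remaining points. Near a regular point, $\Gamma(u)$ is a hypersurface with H\"older continuous normal. In assertion 3, if $0\in\Sing(u_j)$ for all $j$, then $0\in\Sing(u_\infty)$.
\item Let $n^*$ be the least dimension in which some cone has a singular point, with $n^*=\infty$ if there is none. Then $n^*\ge3$. The set $\Sing(u)$ is empty if $n<n^*$, and $\dim_{\mathcal H}\Sing(u)\le n-n^*$ otherwise.
\end{enumerate}
\end{theorem}

Assertion 1 gives $U(x_0,r)\le Cr^\alpha$, that is,
\begin{equation}\label{tail}
\|u_{x_0,r}\|_*\le C\qquad\text{for }r\le R .
\end{equation}
This controls the tails in assertion 3, so the limit of the extensions is the extension of the limit. By assertions 2 and 3, blow-ups at free boundary points are cones. If $O=\R^n$, so are the limits of $u_{x,r}$ as $r\to\infty$.

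\begin{lemma}\label{lexist}
Problem \eqref{PL} has a solution. Every solution $u$ is nonnegative, and $\Lambda^{-1/2}u$ is a minimizer in $\R^n\setminus\overline D$.
\end{lemma}
\begin{proof}
Replacing $u$ by $u_+$ decreases $J_\alpha$, strictly unless $u\ge0$. Along a nonnegative minimizing sequence, $J_\alpha$ and the measure of the support are bounded. By the Sobolev inequality the sequence is bounded in $H^\alpha$, so a subsequence converges almost everywhere, and Fatou's lemma gives a solution. The function $\Lambda^{-1/2}u$ minimizes $E_1$ with datum $\Lambda^{-1/2}\varphi$. The last assertion follows from the minimality of the extension among functions with a given trace.
\end{proof}

\begin{lemma}[Comparison]\label{lcomp}
Let $u$ and $v$ solve \eqref{PL} with $\Lambda=1$, for data $(D,\varphi)$ and $(D',\varphi')$ respectively. If $\min(u,v)=\varphi$ in $D$ and $\max(u,v)=\varphi'$ in $D'$, then $u\le v$ in $\R^n$ or $v\le u$ in $\R^n$.
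\end{lemma}
\begin{proof}
Up to additive constants, both functions minimize $J_\alpha(w)+\Ln(\{w>0\})$ in their classes. The measures of the positivity sets of $\min(u,v)$ and $\max(u,v)$ have the same sum as those of $u$ and $v$. Moreover,
\begin{multline*}
J_\alpha(u)+J_\alpha(v)-J_\alpha(\min(u,v))-J_\alpha(\max(u,v))\\
=4\iint(u-v)_+(x)\,(v-u)_+(z)\,k(x-z)\,dx\,dz .
\end{multline*}
By minimality the left-hand side is at most zero. Hence $(u-v)_+$ or $(v-u)_+$ vanishes.
\end{proof}

\section{Further properties of minimizers}\label{sF}

Fix a smooth function $\eta$ with $0\le\eta\le1$, equal to one in $B_{1/2}$ and compactly supported in $B_1$. We shall use the product rule
\begin{equation}\label{prod}
L(fh)(x)=f(x)Lh(x)+h(x)Lf(x)-\int\big(f(x)-f(z)\big)\big(h(x)-h(z)\big)k(x-z)\,dz .
\end{equation}
The first lemma is a weak form of the boundary Harnack principle in arbitrary open sets \cite{BKK08,RS19}.

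\begin{lemma}\label{lbh}
Let $u,w\ge0$ in $\R^n$, with $\|u\|_*<\infty$ and $0<\|w\|_*<\infty$. Suppose that $u\in C^{0,\alpha}(B_2)$, $w\in C(B_2)$, and $Lu=Lw=0$ in $B_2\cap\{u>0\}$. Then $w\ge\theta u$ in $B_{1/2}$ for some $\theta>0$.
\end{lemma}
\begin{proof}
By \eqref{prod}, and since $1+\alpha>2\alpha$, there is $M$ such that $|L(\eta u)|\le M$ in $B_1\cap\{u>0\}$. Suppose that $f=w-\theta\eta u$ has a negative minimum at $x$. Then $x\in B_1\cap\{u>0\}$. Since $k(x-z)\ge(1+|z|)^{-n-2\alpha}$,
$$
\theta M\ge-Lf(x)\ge\int\frac{f(z)-f(x)}{(1+|z|)^{n+2\alpha}}\,dz\ge\|w\|_*-\theta\|u\|_* .
$$
This is false for small $\theta$.
\end{proof}

\begin{lemma}\label{lprop}
Let $u,v\in C^{0,\alpha}_{\rm loc}(\R^n)$ be nonnegative, nonzero and $\alpha$-homogeneous, each annihilated by $L$ in its positivity set. If $\{u>0\}\subset\{v>0\}$, then $v$ is a multiple of $u$.
\end{lemma}
\begin{proof}
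Let $\lambda=\inf_{\{u>0\}}v/u$ and $w=v-\lambda u\ge0$. If $w\not\equiv0$, Lemma \ref{lbh} and homogeneity give $w\ge\theta u$ in $\R^n$. This contradicts the definition of $\lambda$.
\end{proof}

We recover the free boundary condition of \cite{CRS10} at points with a tangent ball.

\begin{lemma}\label{lball}
Let $u$ be a minimizer, and let $x_0\in\Gamma(u)$ lie on the boundary of a ball contained in $\{u>0\}$ or in $\{u=0\}$. Let $\nu$ be the unit normal to the ball at $x_0$, pointing inwards in the first case and outwards in the second. Then $x_0$ is regular, and
$$
u(x_0+z)=A(z\cdot\nu)_+^\alpha+o(|z|^\alpha).
$$
Consequently, two cones with nested positivity sets coincide.
\end{lemma}
\begin{proof}
Let $u_0$ be any blow-up at $x_0$. In the first case $\{u_0>0\}\supset\{z\cdot\nu>0\}$, by non-degeneracy. In the second case the opposite inclusion holds. By Lemma \ref{lprop}, $u_0$ is a multiple of $(z\cdot\nu)_+^\alpha$, and the factor is $A$. Since this holds for every blow-up, the expansion follows.

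Two cones with nested positivity sets are proportional, by Lemma \ref{lprop}. Take a ball in their common positivity set that touches the free boundary. The expansion at the touching point shows that the factor is one.
\end{proof}

\begin{proposition}[Strong maximum principle]\label{psmp}
Let $u$ and $v$ be minimizers in $O$, with $u\le v$ in $\R^n$ and $u\not\equiv v$. Then $v>u$ in $O\cap\overline{\{u>0\}}$. In particular, $\Gamma(u)\cap\Gamma(v)=\emptyset$.
\end{proposition}
\begin{proof}
Let $x_0\in O\cap\overline{\{u>0\}}$. After rescaling, Lemma \ref{lbh} with $w=v-u$ gives $v\ge(1+\theta)u$ near $x_0$. This proves the claim if $u(x_0)>0$. If $u(x_0)=v(x_0)=0$, then $x_0\in\Gamma(u)\cap\Gamma(v)$. Blowing up both functions along the same sequence gives cones with $v_0\ge(1+\theta)u_0$, which contradicts Lemma \ref{lball}.
\end{proof}

The next lemma is the only place where the separation estimate uses that the point is singular.

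\begin{lemma}[Failure of monotonicity]\label{lnonflat}
There are $c_0,\rho_0\in(0,1/2)$, depending only on $n$ and $\alpha$, with the following property. Let $u$ be a minimizer in $B_{10}$ with $0\in\Sing(u)$, let $0<\rho\le\rho_0$, and let $|e|=1$. Then there is a ball $B_{2c_0\rho}(x_1)\subset B_\rho\cap\{u>0\}$ in which
$$
|\nabla u|-\partial_eu\ge c_0\rho^{\alpha-1},\qquad|\nabla u|\le C\rho^{\alpha-1},\qquad|D^2u|\le C\rho^{\alpha-2}.
$$
\end{lemma}
\begin{proof}
Write $\tilde u=u_{0,\rho}$. It suffices to find $c_1,\rho_0>0$ such that there is always a point $x_1\in B_{1/2}$ with
$$
\tilde u(x_1)\ge c_1,\qquad(|\nabla\tilde u|-\partial_e\tilde u)(x_1)\ge c_1 .
$$
Indeed, by the H\"older bound $\tilde u$ is then positive in a ball of fixed radius about $x_1$. In a smaller ball its first and second derivatives are bounded, by \eqref{tail} and interior estimates for $L$. The lemma follows after shrinking the ball once more.

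Suppose that the claim fails for $c_1=\rho_0=1/j$, with data $u_j,\rho_j,e_j$. Along a subsequence, $e_j\to e$ and $\tilde u_j$ converges to a minimizer $u_\infty$ with $0\in\Sing(u_\infty)$. The convergence is locally $C^1$ in $\{u_\infty>0\}$, so
$$
\nabla u_\infty=|\nabla u_\infty|\,e\qquad\text{in }B_{1/2}\cap\{u_\infty>0\}.
$$
By continuity, $u_\infty$ is nondecreasing along each segment of $B_{1/2}$ whose direction $\tau$ satisfies $\tau\cdot e\ge0$. As $u_\infty(0)=0$, it vanishes in $B_{1/2}\cap\{x\cdot e\le0\}$. By Lemma \ref{lball} the origin is regular, a contradiction.
\end{proof}

\section{A separation estimate at singular points}\label{sS}

Two ordered minimizers can be at distance $d$ while their free boundaries are also at distance comparable to $d$, as two translates of $A(x_n)_+^\alpha$ show. We now prove that near a singular point the free boundaries must be much farther apart.

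\begin{theorem}[Superlinear separation]\label{tsep}
There are $\gamma\in(0,1/2]$, $c>0$ and $C$, depending only on $n$ and $\alpha$, such that the following holds. Let $u$ and $v$ be minimizers in $B_{10}$, with $u\le v$ in $\R^n$ and $0\in\Sing(u)$. If $v(x_*)=0$ and $|x_*|\le c$, then
$$
\|v-u\|_*\le C|x_*|^{1+\gamma}.
$$
\end{theorem}

\begin{proof}
We may assume that $\delta:=\min(1,\|v-u\|_*)$ is positive. Let $\gamma\in(0,1/2]$ and $\sigma>0$ be small constants, to be chosen in the last step. Until then, no constant depends on $\gamma$ or $\sigma$. Put
$$
r:=\delta^{1/(1+\gamma)},\qquad\varepsilon_0:=\sigma\delta=\sigma r^{1+\gamma}.
$$
We shall prove that $v>0$ in $B_{\sigma r/2}$. This implies the theorem with $c=\sigma/4$.

\medskip
\emph{Step 1: the sliding family.} Let $C_1=4\sup|\nabla\eta|$, and define
$$
\rho(z):=\sqrt{|z|^2+r^2},\qquad g:=\eta^2\rho^{-\gamma},\qquad b:=\gamma\rho^{-1-\gamma}+C_1,\qquad\psi(z):=2\eta(z/2)\,b(z).
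$$
Then $g$ is supported in $B_1$, $\psi$ is supported in $B_2$, $\psi=2b$ in $B_1$, and
\begin{equation}\label{gpsi}
|\nabla g|\le b,\qquad|D^2g|\le\frac{Cb}{\rho},\qquad|D^j\psi|\le\frac{Cb}{\rho^j}\quad(j=0,1,2).
\end{equation}
For $0\le\varepsilon\le\varepsilon_0$ we have
\begin{equation}\label{small}
\varepsilon g\le\sigma r,\qquad\varepsilon b\le C\sigma .
\end{equation}
Set
$$
w_\varepsilon(z):=\big(1+\varepsilon\psi(z)\big)\max_{|\bar z-z|\le\varepsilon g(z)}u(\bar z).
$$
These functions increase with $\varepsilon$, are jointly continuous in $(\varepsilon,z)$ for $z\in B_5$, and equal $u$ outside $B_2$. Also $w_0=u\le v$.

It is enough to prove that $w_{\varepsilon_0}\le v$. Indeed, if $|z|<\sigma r/2$, then $\varepsilon_0g(z)\ge2^{-\gamma/2}\sigma r>|z|$. Since $0\in\Gamma(u)$, this gives $w_{\varepsilon_0}(z)>0$.

Let $\varepsilon$ be the largest number in $[0,\varepsilon_0]$ with $w_\varepsilon\le v$, and suppose that $\varepsilon<\varepsilon_0$. There are $\varepsilon_j\downarrow\varepsilon$ and $x_j\in B_2$ with $w_{\varepsilon_j}(x_j)>v(x_j)$. The maximum that defines $w_{\varepsilon_j}(x_j)$ is attained at a point where $u>0$. Passing to the limit, we find points $x\in\overline{B_2}$ and $\bar x\in\overline{\{u>0\}}$ with
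\begin{equation}\label{contact}
|\bar x-x|\le\varepsilon g(x),\qquad v(x)=w_\varepsilon(x)=\big(1+\varepsilon\psi(x)\big)u(\bar x).
\end{equation}
By Proposition \ref{psmp}, $\varepsilon>0$.

\medskip
\emph{Step 2: the contact is not on the free boundary.} Suppose that $v(x)=0$. Then $g(x)>0$, since otherwise $\bar x=x$, against Proposition \ref{psmp}. The function $u$ vanishes in $B_{\varepsilon g(x)}(x)$. Hence $\bar x\in\Gamma(u)$ lies on the boundary of this ball, and $\bar x=x+\varepsilon g(x)e$ with $|e|=1$.

We have $v\ge w_\varepsilon>0$ in the set $\{z:\varepsilon g(z)-|z-\bar x|>0\}$. The function that defines this set is smooth near $x$, vanishes at $x$, and has gradient $p=e+\varepsilon\nabla g(x)\neq0$ there. So $\{v>0\}$ contains a ball tangent at $x$, with inner normal $\nu=p/|p|$. Lemma \ref{lball} applies to $v$ at $x$ and to $u$ at $\bar x$.

For small $t>0$ let $z=x+t\nu$ and $\bar z=z+\varepsilon g(z)e$. Then $|\bar z-\bar x|=O(t)$ and $(\bar z-\bar x)\cdot e=t|p|+O(t^2)$. The inequality $v(z)\ge(1+\varepsilon\psi(z))u(\bar z)$ gives, as $t\to0$,
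$$
1\ge\big(1+\varepsilon\psi(x)\big)|p|^\alpha\ge\big(1+2\varepsilon b(x)\big)\big(1-\varepsilon b(x)\big).
$$
The last product exceeds one, since $0<\varepsilon b(x)<1/2$. This contradiction shows that $v(x)>0$, and hence $u(\bar x)>0$.

\medskip
\emph{Step 3: a deformation that is conformal at $x$.} Write $\bar x=x+\theta\varepsilon g(x)e$, with $\theta\in[0,1]$ and $|e|=1$. We construct a smooth map $\Phi(z)=z+\xi(z)$, where
$$
\xi(z)=\theta\varepsilon\,g(z)\,\hat e(z),\qquad|\hat e|\equiv1,
$$
such that $\Phi(x)=\bar x$, the matrix $M:=D\Phi(x)$ is a multiple $\lambda\in[1/2,2]$ of a rotation, and
\begin{equation}\label{xi}
|D\xi|\le C\varepsilon b,\qquad|D^2\xi|\le\frac{C\varepsilon b}{\rho},\qquad|\hat e-e|\le C\gamma\ \text{ if }|x|<1/2 .
\end{equation}

If $\bar x=x$, take $\theta=0$ and $\hat e\equiv e$. Otherwise $g(x)>0$ and $\theta>0$. Let $p=e+\theta\varepsilon\nabla g(x)$, and let $R$ be the rotation in the plane of $p$ and $e$ that takes $p/|p|$ to $e$. Set $\lambda=|p|$ and $M=\lambda R$. Then $M^Te=p$ and $|M-\mathrm{Id}|\le C\theta\varepsilon|\nabla g(x)|$. Define the linear map
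$$
Nh:=\frac{Mh-h-\theta\varepsilon(\nabla g(x)\cdot h)\,e}{\theta\varepsilon g(x)} .
$$
It satisfies $Nh\cdot e=0$ for all $h$, and $|N|\le C|\nabla g(x)|/g(x)$. With $\ell:=\eta(x)\rho(x)/8$, put
$$
\hat e(z):=\frac{e+h(z)}{|e+h(z)|},\qquad h(z):=\eta\Big(\frac{z-x}{\ell}\Big)N(z-x).
$$
Then $\hat e(x)=e$ and $D\hat e(x)=N$. Therefore $\Phi(x)=\bar x$ and $D\Phi(x)=M$.

Outside $B_\ell(x)$ we have $\hat e=e$, and \eqref{xi} follows from \eqref{gpsi}. To check it in $B_\ell(x)$, let $\kappa:=\ell|N|$. Since $|\nabla g|/g\le\gamma/\rho+2|\nabla\eta|/\eta$, we have
$$
\kappa\le C\big(\gamma+\rho(x)|\nabla\eta(x)|\big).
$$
Hence $\kappa\le C$ and $\kappa\rho(x)^{-1-\gamma}\le Cb(x)$, and $\kappa\le C\gamma$ if $|x|<1/2$. In $B_\ell(x)$ the functions $\rho$ and $b$ are comparable to their values at $x$, and $\eta\le C\eta(x)$. Thus, in that ball,
$$
|\hat e-e|+\ell|D\hat e|+\ell^2|D^2\hat e|\le C\kappa,\qquad g+\ell|\nabla g|\le C\ell^2\rho(x)^{-2-\gamma}.
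$$
These bounds and \eqref{gpsi} give \eqref{xi}.

By \eqref{small} and \eqref{xi}, for small $\sigma$ the map $\Phi$ is a diffeomorphism of $\R^n$ with bi-Lipschitz constant at most two. It is the identity outside $B_1$. Define
$$
f(z):=\big(1+\varepsilon\psi(z)\big)\,u(\Phi(z)).
$$
Then $f\le w_\varepsilon\le v$ and $f(x)=v(x)$. Both $f$ and $v$ are smooth near $x$, and $Lv(x)=0$. Therefore
\begin{equation}\label{G}
G:=\int_{\R^n}\big(v(z)-f(z)\big)\,k(x-z)\,dz=Lf(x).
\end{equation}
From now on we write $\rho_x=\rho(x)\le3$ and $b_x=b(x)$.

\medskip
\emph{Step 4: the error.} We claim that
\begin{equation}\label{err}
G\le C\varepsilon\,b_x\,\rho_x^{-\alpha}.
\end{equation}
Let
$$
m(z):=\big(b_x+b(z)\big)\min\Big(1,\frac{|z-x|}{\rho_x}\Big).
$$
Then
\begin{equation}\label{m}
|D\Phi(z)-M|+\frac{|\Phi(z)-\bar x-M(z-x)|}{|z-x|}+\varepsilon|\psi(z)-\psi(x)|\le C\varepsilon\,m(z).
\end{equation}
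For $|z-x|\le\rho_x/2$ this follows from Taylor's formula, \eqref{gpsi} and \eqref{xi}. For the other points it follows from the bounds on $D\xi$ and $\psi$. Here we join $x$ to $z$ by a circular arc and a radial segment, of total length at most $C|z-x|$, along which $b\le\max(b_x,b(z))$.

Since $1+\gamma\le3/2<n$, we have $\int_{B_{\rho_x}}b\le Cb_x\rho_x^n$. Also $b\le Cb_x$ outside $B_{\rho_x}$. Hence, for $s\in\{\alpha,2\alpha\}$,
\begin{equation}\label{bint}
\int_{|z-x|>\rho_x/2}\big(b_x+b(z)\big)|z-x|^{-n-s}\,dz\le Cb_x\rho_x^{-s}.
\end{equation}
Let $\tilde u=u\circ\Phi$. By Theorem \ref{tknown} and \eqref{tail}, we have $|\tilde u(z)-\tilde u(x)|\le C|z-x|^\alpha$ in $B_5$ and $\|u\|_*\le C$. Split $\R^n$ into $B_{\rho_x/2}(x)$, the rest of $B_5$, and the complement of $B_5$. Using $\alpha<1$ in the first region and \eqref{bint} in the second, we obtain
\begin{equation}\label{key}
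\int_{\R^n}|\tilde u(x)-\tilde u(z)|\,m(z)\,k(x-z)\,dz\le Cb_x\rho_x^{-\alpha}.
\end{equation}

Now change variables in the equation $Lu(\bar x)=0$. This gives
$$
\mathrm{PV}\int\big(\tilde u(x)-\tilde u(z)\big)Q(z)\,k(x-z)\,dz=0,
$$
where
$$
Q(z):=\lambda^{2\alpha}\det D\Phi(z)\Big(\frac{|z-x|}{|\Phi(z)-\bar x|}\Big)^{n+2\alpha}.
$$
The principal value is not affected. Indeed, $M$ is conformal, so $\Phi^{-1}(B_t(\bar x))$ and $B_{t/\lambda}(x)$ differ by a set of measure $O(t^{n+1})$, on which the integrand is $O(t^{1-n-2\alpha})$. Conformality and \eqref{m} also give $|Q-1|\le C\varepsilon m$. By \eqref{key},
$$
|L\tilde u(x)|\le C\varepsilon b_x\rho_x^{-\alpha}.
$$

Next, $|L\psi(x)|\le Cb_x\rho_x^{-2\alpha}$, by \eqref{gpsi} and \eqref{bint}. Moreover $\tilde u(x)=u(\bar x)\le C\rho_x^\alpha$, because $u(0)=0$ and $|\bar x|\le2\rho_x$. Apply \eqref{prod} to $f=(1+\varepsilon\psi)\tilde u$, and bound its last term by \eqref{m} and \eqref{key}. This proves \eqref{err}.

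\medskip
\emph{Step 5: the gain from the distance between $u$ and $v$.} Let $\mu(z)=(1+|z|)^{-n-2\alpha}$. By a change of variables,
$$
\int(\tilde u-u)\mu=\int_{B_1}\tilde u\,\big(\mu-(\mu\circ\Phi)\det D\Phi\big)\le C\int_{B_1}\big(|\xi|+|D\xi|\big)\le C\varepsilon .
$$
Also $\int\varepsilon\psi\tilde u\mu\le C\varepsilon$. Hence $\int(v-f)\mu\ge\delta-C\varepsilon$. Since $v\ge f$, $k(x-z)\ge c\mu(z)$ and $\varepsilon\le\sigma\delta$, for small $\sigma$ we get
\begin{equation}\label{far}
G\ge c\,\delta\ge c\,\frac{\varepsilon}{\sigma}.
\end{equation}

\medskip
\emph{Step 6: the gain from the singular point.} Suppose that $\rho_x\le\rho_0$. Let $B_{2c_0\rho_x}(x_1)$ be the ball given by Lemma \ref{lnonflat} for the scale $\rho_x$ and the direction $e$. Let $z\in B_{c_0\rho_x}(x_1)$. Then $g(z)\ge\frac12\rho_x^{-\gamma}$ and $\varepsilon g(z)\le\sigma\rho_x\le c_0\rho_x$. For every $\theta\in[0,1]$,
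$$
|\nabla u|-\theta\,\partial_eu\ge\tfrac12\big(|\nabla u|-\partial_eu\big).
$$
By Taylor's formula and the last bound in \eqref{xi},
\begin{align*}
v(z)-f(z)&\ge\max_{|\bar z-z|\le\varepsilon g(z)}u(\bar z)-u\big(z+\theta\varepsilon g(z)\hat e(z)\big)\\
&\ge\varepsilon g(z)\,\rho_x^{\alpha-1}\Big(\frac{c_0}{2}-C\gamma-C\sigma\Big).
\end{align*}
For small $\gamma$ and $\sigma$ the last factor is at least $c_0/4$. We integrate over $B_{c_0\rho_x}(x_1)$, where $|z-x|\le2\rho_x$, and obtain
\begin{equation}\label{near}
G\ge c_2\,\varepsilon\,\rho_x^{-1-\gamma-\alpha}\qquad\text{if }\rho_x\le\rho_0,
\end{equation}
with $c_2=c_2(n,\alpha)>0$.

\medskip
\emph{Step 7: choice of the constants.} Estimate \eqref{err} reads
$$
G\le C_2\,\varepsilon\big(\gamma\rho_x^{-1-\gamma-\alpha}+\rho_x^{-\alpha}\big),
$$
with $C_2=C_2(n,\alpha)$. Fix $\gamma$ as required in Step 6 and such that $C_2\gamma\le c_2/2$. Then fix $\rho_1\le\rho_0$ with $C_2\rho_1<c_2/2$. If $\rho_x\le\rho_1$, the last display contradicts \eqref{near}. If $\rho_x>\rho_1$, it gives $G\le C_3\varepsilon$ with $C_3=C_3(n,\alpha)$, and this contradicts \eqref{far} once $\sigma$ is small. Hence $\varepsilon=\varepsilon_0$, and the proof is complete.
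\end{proof}

By rescaling we obtain the following form of the estimate. Let $u\le v$ be minimizers in $O$, and let $\mathcal K\subset O$ be compact. There are $c_{\mathcal K},C_{\mathcal K}>0$, independent of $u$ and $v$, such that
\begin{equation}\label{sep}
\|v-u\|_*\le C_{\mathcal K}|x-x'|^{1+\gamma}
\end{equation}
whenever $x\in\mathcal K\cap\Sing(u)$, $v(x')=0$ and $|x-x'|\le c_{\mathcal K}$.

\begin{corollary}\label{cmono}
Let $u$ be a minimizer in $O$ such that $u(\cdot+\tau e)\ge u$ in $\R^n$ for all $\tau>0$. If $\Sing(u)\ne\emptyset$, then $\partial_eu=0$ in $O\cap\{u>0\}$.
\end{corollary}
\begin{proof}
Let $x\in\Sing(u)$. For small $\tau$, the function $u(\cdot+\tau e)$ is a minimizer in a fixed ball about $x$, and it vanishes at $x-\tau e$. By \eqref{sep}, $\|u(\cdot+\tau e)-u\|_*=O(\tau^{1+\gamma})$. Divide by $\tau$ and apply Fatou's lemma.
\end{proof}

\section{The singular set of an ordered family}\label{sG}

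Let $\mathcal F$ be a family of minimizers in $O$ that is totally ordered: any two members satisfy $u\le v$ in $\R^n$ or $v\le u$ in $\R^n$. Set
$$
S:=\bigcup_{u\in\mathcal F}\Sing(u).
$$
By Proposition \ref{psmp}, each $x\in S$ is singular for exactly one member, which we call $u^x$. We first show that $S$ obeys the same dimension bound as a single singular set. The argument is the dimension reduction for families of \cite{FRS20,CMS24}.

\begin{proposition}\label{punion}
If $n\ge n^*$, then $\dim_{\mathcal H}S\le n-n^*$. If $n=n^*$, then $S$ is countable.
\end{proposition}
\begin{proof}
Put $d_0=n-n^*$ and $\Theta(x)=W(u^x,x,0^+)$.

\emph{Claim.} For $x\in S$ and $\epsilon>0$ there is $\varrho>0$ with the following property. For each $r<\varrho$, the set
$$
\{x'\in S\cap B_r(x):|\Theta(x')-\Theta(x)|\le\varrho\}
$$
lies within distance $\epsilon r$ of some $d_0$-dimensional plane through $x$.

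Suppose that this fails for $\varrho=1/j$ and radii $r_j<1/j$. Along a subsequence, $(u^x)_{x,r_j}$ converges to a cone $u_0$ with $0\in\Sing(u_0)$ and $W(u_0,0,1)=\Theta(x)$. The set
$$
\Pi:=\{z:u_0(\cdot+z)=u_0\}
$$
is a linear subspace contained in $\Sing(u_0)$, so $\dim\Pi\le d_0$. Hence there are points $x_j\in S\cap B_{r_j}(x)$ such that
$$
\Theta(x_j)\to\Theta(x),\qquad\frac{x_j-x}{r_j}\to z_0\notin\Pi .
$$
Along a further subsequence, $(u^{x_j})_{x,r_j}$ converges to a minimizer $v_0$ in $\R^n$ with $z_0\in\Gamma(v_0)$, and either $v_0\ge u_0$ or $v_0\le u_0$. By monotonicity, for every $R>0$,
$$
W(v_0,z_0,R)=\lim_jW(u^{x_j},x_j,Rr_j)\ge\Theta(x).
$$

Any limit of $(v_0)_{z_0,R}$ as $R\to\infty$ is a cone that lies above or below $u_0$. By Lemma \ref{lball}, it equals $u_0$. Therefore $W(v_0,z_0,R)\le W(u_0,0,1)=\Theta(x)$ for every $R$. It follows that $W(v_0,z_0,\cdot)$ is constant, so $v_0$ is homogeneous about $z_0$, and $v_0=u_0(\cdot-z_0)$.

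Thus $u_0(\cdot-z_0)$ and $u_0$ are ordered. By homogeneity, $u_0$ is monotone in the direction of $z_0$. Corollary \ref{cmono} gives $z_0\cdot\nabla u_0=0$ in $\{u_0>0\}$, and by continuity $z_0\in\Pi$. This contradiction proves the claim.

Let $d>d_0$. A subset of $B_r(x)$ that lies within distance $\epsilon r$ of a $d_0$-plane can be covered by $N_\epsilon\le C\epsilon^{-d_0}$ balls of radius $\epsilon r$ centered at points of the subset. Fix $\epsilon<1/2$ with $N_\epsilon\epsilon^d\le1/2$. The set $S$ is a countable union of sets $E$ such that, for some $j$, the claim holds with $\varrho=1/j$ at every point of $E$, the oscillation of $\Theta$ on $E$ is at most $1/j$, and $\operatorname{diam}E<1/(2j)$. Applying the claim $i$ times, we cover $E$ by $N_\epsilon^i$ balls of radius $\epsilon^i/(2j)$. Hence $\mathcal H^d(E)=0$. If $d_0=0$, the claim shows that each $E$ contains at most one point.
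\end{proof}

\begin{theorem}[Generic regularity for ordered families]\label{tfamily}
Let $\mathcal F$ be as above, and let $T:\mathcal F\to\R$ satisfy $|T(u)-T(v)|\le C_0\|u-v\|_*$ for some constant $C_0$.
\begin{enumerate}
\item If $n\le n^*$, at most countably many members of $\mathcal F$ have singular points.
\item If $n=n^*+1$, the set $\{T(u):\Sing(u)\ne\emptyset\}$ has Hausdorff dimension at most $1/(1+\gamma)$.
\item If $n\ge n^*+2$, then for almost every $t\in\R$, every $u\in\mathcal F$ with $T(u)=t$ satisfies $\dim_{\mathcal H}\Sing(u)\le n-n^*-1-\gamma$.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Theorem \ref{tknown} and Proposition \ref{punion}. For the others, define $\tau(x)=T(u^x)$ on $S$. It is enough to work in a compact set $\mathcal K\subset O$. Let $x,x'\in S\cap\mathcal K$, labeled so that $u^x\le u^{x'}$. Since $u^{x'}(x')=0$, estimate \eqref{sep} gives
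$$
|\tau(x)-\tau(x')|\le C_0C_{\mathcal K}|x-x'|^{1+\gamma}\qquad\text{if }|x-x'|\le c_{\mathcal K}.
$$

Let $d>n-n^*$. By Proposition \ref{punion}, we can cover $S\cap\mathcal K$ by subsets $E_i$ of diameters $r_i$, with $\sum r_i^d$ as small as we wish. Each $\tau(E_i)$ lies in an interval $I_i$ of length at most $C_0C_{\mathcal K}r_i^{1+\gamma}$. Hence $\mathcal H^{d/(1+\gamma)}(\tau(S\cap\mathcal K))=0$, which proves the second assertion.

If $n\ge n^*+2$, then $d>1+\gamma$, and
$$
\int_\R\ \sum_{i:\,t\in I_i}r_i^{\,d-1-\gamma}\,dt\le C_0C_{\mathcal K}\sum_ir_i^d .
$$
The sets $E_i$ with $t\in I_i$ cover $\tau^{-1}(t)\cap\mathcal K$. Take a sequence of covers for which the right-hand side tends to zero, and apply Fatou's lemma. We get $\mathcal H^{d-1-\gamma}(\tau^{-1}(t)\cap\mathcal K)=0$ for almost every $t$. Letting $d$ decrease to $n-n^*$ along a sequence proves the third assertion.
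\end{proof}

\section{Returning to the design problem}\label{sR}

We now apply the previous sections to \eqref{PL} and \eqref{P}. The free boundary of a solution $u$ is $\partial\{u>0\}\setminus\overline D$. Its regular and singular points are those of the minimizer $\Lambda^{-1/2}u$.

\begin{theorem}[Generic regularity]\label{tmain}
Let $\alpha\in(0,1)$, and let $D$ and $\varphi$ be as in the introduction. For all but countably many $\Lambda>0$, problem \eqref{PL} has a unique solution $u_\Lambda$. Moreover:
\begin{enumerate}
\item If $n\le n^*$, in particular if $n\le3$, then among all solutions for all values of $\Lambda$, at most countably many have a singular point.
\item If $n\le n^*+1$, in particular if $n\le4$, then $\Sing(u_\Lambda)=\emptyset$ for all $\Lambda$ outside a set of Hausdorff dimension at most $1/(1+\gamma)<1$.
\item If $n\ge n^*+2$, then $\dim_{\mathcal H}\Sing(u_\Lambda)\le n-n^*-1-\gamma\le n-4-\gamma$ for almost every $\Lambda$.
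\end{enumerate}
\end{theorem}
\begin{proof}
For $t>0$, let $\mathcal F_t$ be the set of minimizers of $E_1$ with datum $t\varphi$. These are the functions $tu$, where $u$ solves \eqref{PL} with $\Lambda=t^{-2}$. By Lemma \ref{lexist} they are minimizers in $O=\R^n\setminus\overline D$. By Lemma \ref{lcomp}, the family $\mathcal F=\bigcup_t\mathcal F_t$ is totally ordered. If $u\in\mathcal F_t$, $v\in\mathcal F_{t'}$ and $t<t'$, the data force $u\le v$, and
$$
\|v\|_*-\|u\|_*=\|v-u\|_*\ge(t'-t)\int_D\frac{\varphi(z)}{(1+|z|)^{n+2\alpha}}\,dz .
$$
Hence the convex hulls of the sets $\{\|u\|_*:u\in\mathcal F_t\}$ are pairwise disjoint intervals. All but countably many of them are single points, and for those values of $t$ the ordered set $\mathcal F_t$ has one element.

The same inequality shows that the function $T$ equal to $t$ on $\mathcal F_t$ satisfies the hypothesis of Theorem \ref{tfamily}. Since $t\mapsto t^{-2}$ is locally bi-Lipschitz, the three assertions follow.
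\end{proof}

For a star-shaped body the solution can be compared with its own dilations, and no value of the parameter has to be excluded.

\begin{theorem}[Star-shaped bodies]\label{tstar}
Let $n\ge2$ and $\alpha\in(0,1)$. Suppose that $D$ is star-shaped and $\varphi\equiv1$. Then for every $\omega>0$ problem \eqref{P} has exactly one solution. It solves \eqref{PL} for some $\Lambda>0$, and its free boundary has no singular points.
\end{theorem}
\begin{proof}
Assume that $D$ is star-shaped with respect to the origin. Fix $t>0$, and let $u,\tilde u\in\mathcal F_t$. By truncation, $u,\tilde u\le t$. For $\lambda>1$, the function $u^\lambda(x):=\lambda^\alpha u(x/\lambda)$ minimizes $E_1$ for the body $\lambda D\supset D$ and the datum $\lambda^\alpha t$. Lemma \ref{lcomp} applies to $\tilde u$ and $u^\lambda$. Since $u^\lambda>\tilde u$ in $D$, it gives $\tilde u\le u^\lambda$. Letting $\lambda\to1$, we get $\tilde u\le u$. By symmetry, \eqref{PL} has a unique solution $u_\Lambda$ for every $\Lambda$.

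Suppose that $x\in\Sing(u)$. For $\lambda$ close to one, $u\le u^\lambda$ are minimizers in a fixed ball about $x$, and $u^\lambda(\lambda x)=0$. By \eqref{sep},
$$
(\lambda^\alpha-1)\,t\int_D\frac{dz}{(1+|z|)^{n+2\alpha}}\le\|u^\lambda-u\|_*=O\big((\lambda-1)^{1+\gamma}\big),
$$
which is impossible as $\lambda\to1$. Thus $u_\Lambda$ has no singular points.

It remains to show that $V(\Lambda):=\mathcal V(u_\Lambda)$ takes every positive value. The function $\min_KE_\Lambda$ is concave in $\Lambda$, hence continuous. If $\Lambda_j\to\Lambda>0$, a subsequence of $u_{\Lambda_j}$ converges almost everywhere, as in Lemma \ref{lexist}. Both terms of the energy are lower semicontinuous. So the limit is $u_\Lambda$ and both terms converge, which shows that $V$ is continuous.

Comparison with smooth functions supported in thin neighborhoods of $\overline D$ gives $V(\Lambda)\to0$ as $\Lambda\to\infty$. Suppose that $V(\Lambda_j)$ stays bounded for some $\Lambda_j\to0$. A limit $u\ge0$ of $u_{\Lambda_j}$ then has $\mathcal V(u)<\infty$, and it minimizes $J_\alpha$ among the functions of $K$ with finite volume. Hence $Lu=0$ outside $\overline D$, so $u>0$ there. This contradicts $\mathcal V(u)<\infty$. Therefore $V(\Lambda)\to\infty$ as $\Lambda\to0$.

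Given $\omega$, choose $\Lambda$ with $V(\Lambda)=\omega$. If $w\in K$ and $\mathcal V(w)=\omega$, then
$$
J_\alpha(w)-J_\alpha(u_\Lambda)=E_\Lambda(w)-E_\Lambda(u_\Lambda)\ge0,
$$
with equality only for $w=u_\Lambda$. Thus $u_\Lambda$ is the unique solution of \eqref{P}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAC86} N. Aguilera, H. W. Alt and L. A. Caffarelli, \emph{An optimization problem with volume constraint}, SIAM J. Control Optim. 24 (1986).

\bibitem{A12} M. Allen, \emph{Separation of a lower dimensional free boundary in a two-phase problem}, Math. Res. Lett. 19 (2012).

\bibitem{BKK08} K. Bogdan, T. Kulczycki and M. Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields 140 (2008).

\bibitem{CC19} X. Cabr\'e and M. Cozzi, \emph{A gradient estimate for nonlocal minimal graphs}, Duke Math. J. 168 (2019).

\bibitem{C87} L. A. Caffarelli, \emph{A Harnack inequality approach to the regularity of free boundaries. Part I: Lipschitz free boundaries are $C^{1,\alpha}$}, Rev. Mat. Iberoamericana 3 (1987).

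\bibitem{CRS10} L. A. Caffarelli, J.-M. Roquejoffre and Y. Sire, \emph{Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc. 12 (2010).

\bibitem{CS07} L. A. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations 32 (2007).

\bibitem{CMS24} O. Chodosh, C. Mantoulidis and F. Schulze, \emph{Improved generic regularity of codimension-1 minimizing integral currents}, Ars Inven. Anal. (2024).

\bibitem{DJ09} D. De Silva and D. Jerison, \emph{A singular energy minimizing free boundary}, J. Reine Angew. Math. 635 (2009).

\bibitem{DR12} D. De Silva and J.-M. Roquejoffre, \emph{Regularity in a one-phase free boundary problem for the fractional Laplacian}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 29 (2012).

\bibitem{DS15} D. De Silva and O. Savin, \emph{Regularity of Lipschitz free boundaries for the thin one-phase problem}, J. Eur. Math. Soc. 17 (2015).

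\bibitem{DSS14} D. De Silva, O. Savin and Y. Sire, \emph{A one-phase problem for the fractional Laplacian: regularity of flat free boundaries}, Bull. Inst. Math. Acad. Sin. (N.S.) 9 (2014).

\bibitem{ESV24} N. Edelen, L. Spolaor and B. Velichkov, \emph{A strong maximum principle for minimizers of the one-phase Bernoulli problem}, Indiana Univ. Math. J. 73 (2024).

\bibitem{EKPSS21} M. Engelstein, A. Kauranen, M. Prats, G. Sakellaris and Y. Sire, \emph{Minimizers for the thin one-phase free boundary problem}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{FR24} X. Fern\'andez-Real and X. Ros-Oton, \emph{Stable cones in the thin one-phase problem}, Amer. J. Math. 146 (2024); arXiv:2009.11626.

\bibitem{FY23} X. Fern\'andez-Real and H. Yu, \emph{Generic properties in free boundary problems}, preprint (2023).

\bibitem{FRS20} A. Figalli, X. Ros-Oton and J. Serra, \emph{Generic regularity of free boundaries for the obstacle problem}, Publ. Math. Inst. Hautes \'Etudes Sci. 132 (2020).

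\bibitem{HS85} R. Hardt and L. Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985).

\bibitem{JKS22} S. Jarohs, T. Kulczycki and P. Salani, \emph{On the Bernoulli free boundary problems for the half Laplacian and for the spectral half Laplacian}, arXiv:2112.05479.

\bibitem{OAI26} OpenAI, \emph{The critical dimension for one-phase Bernoulli minimizers}, preprint (2026), github.com/openai/math.

\bibitem{RS19} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019).

\bibitem{TT15} E. V. Teixeira and R. Teymurazyan, \emph{Optimal design problems with fractional diffusions}, J. Lond. Math. Soc. 92 (2015).

\end{thebibliography}

\end{document}
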